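\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\Fa}{{\mathfrak a}}
\newcommand{\Fb}{{\mathfrak b}}
\newcommand{\Fg}{{\mathfrak g}}
\newcommand{\Fh}{{\mathfrak h}}
\newcommand{\Fu}{{\mathfrak u}}
\newcommand{\sz}{{\mathsf z}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\Ex}{{\mathrm{Ex}}}
\newcommand{\As}{{\mathrm{As}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\aut}{{\mathrm{aut}}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pair}[1]{\langle #1\rangle}
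\newcommand{\back}{\backslash}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{The period formula for non-tempered spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the global period conjecture of Sakellaridis--Venkatesh and Ben-Zvi--Sakellaridis--Venkatesh for a non-tempered spherical variety to the same conjecture for a tempered spherical variety of a Levi subgroup. The reduction applies to the residual representations built from distinguished tempered cusp forms on that Levi subgroup. It matches the $L$-values, the rational constants, and the Plancherel densities at all places. As a consequence we prove the exact period formula for the pair $(U_{2n},\Sp_{2n})$, including the endoscopic parameters, and for the pairs $(E_6,F_4)$ and $(\mathrm{PSO}_8,G_2)$.
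\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$ with adele ring $\BA$, and a quasi-split connected reductive $k$-group $G$ with anisotropic center. Let $H$ be a connected reductive subgroup such that $X=H\back G$ is spherical. The open Borel orbit of $X$ is stabilized by a parabolic subgroup $P(X)=L(X)U(X)$, and $X$ is called tempered when $L(X)$ is a torus. The $H$-periods of automorphic forms are encoded by the theta series
$$\Theta_\Phi(g)=\sum_{x\in X(k)}\Phi(xg),\qquad \Phi\in C_c^\infty(X(\BA)).$$

Let $\Theta_\Phi^\pi$ be the component of $\Theta_\Phi$ in a discrete automorphic representation $\pi$. Suppose that $\pi$ is lifted from a tempered parameter into the dual group $\hat G_X$. Sakellaridis and Venkatesh \cite[\S17]{SV} conjectured that
\begin{equation}\label{SV}
\pair{\Theta^\pi_{\Phi_1},\Theta^\pi_{\Phi_2}}=q\cdot\CL^S\cdot\prod_{v\in S}J_v(\Phi_{1,v},\Phi_{2,v}).
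\end{equation}
Here $S$ is a large finite set of places, outside which $\Phi_i$ is the characteristic function of the integral points. The number $q$ is rational, and the $J_v$ are the densities in the Plancherel formulas of the spaces $X(k_v)$. The factor $\CL^S$ is a quotient of partial $L$-values, described in \cite[\S14]{BSV} in terms of the dual Hamiltonian space. This is the general form of the Ichino--Ikeda conjecture.

When $X$ is not tempered, the relevant representations are not tempered either, and much less is known. The residue method of Jacquet and Rallis \cite{JR} expresses the period of a residual representation through a period on a Levi subgroup. It has been carried out one model at a time, see \cite{J,GRS,PWZ}. The local densities were determined by Lapid and Offen \cite{LO2} for $p$-adic $\Sp_{2n}\back\GL_{2n}$, and quadrics were treated by theta correspondence in \cite{GW}. For $\Sp_{2n}\back U_{2n}$ there are vanishing theorems \cite{DP,WX} and a geometric comparison of relative trace formulas \cite{LL}.

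Recently Wan \cite{W} used the duality of \cite{BSV} to attach to $X$ a tempered spherical variety $X_L$ of a Levi subgroup $L$. Outside the types $E$ and $F$, he proved case by case an identity of relative trace formulas for $X$ and $X_L$. He also suggested that the discrepancy between the two conjectural $L$-values should come from Petersson norms.

In this paper we show, by a uniform argument, that the formulas \eqref{SV} for $X$ and for $X_L$ are equivalent.

\subsection{The main results}
By the local structure theorem (\cite[\S2]{K1}, \cite[\S2.1]{SV}), we may assume that the base point $x_0$ lies in the open Borel orbit, and that its stabilizer in $P(X)$ equals $L(X)\cap H$ and contains $L(X)^{\rm der}$. Fix a rational Borel subgroup of $L(X)$ with maximal torus $T$. Let $\Sigma_0^+$ be its set of roots and $\rho_0$ their half sum. We identify real characters and cocharacters of $T$ by a rational inner product, invariant under the Galois group and the absolute Weyl group $W$.

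Let $\lambda$ be a cocharacter that is a positive multiple of $\rho_0$. It takes values in $L(X)^{\rm der}\subset H$. Let $L$ be its centralizer, and let $Q=LU$ and $\bar Q=L\bar U$ be the parabolic subgroups on which $\lambda$ has non-negative and non-positive weights. Put
$$H_L=H\cap L,\qquad X_L=x_0L,\qquad Y=x_0Q,\qquad \bar Y=x_0\bar Q.$$
Since $H\cap Q$ and $H\cap\bar Q$ are parabolic in $H$, the orbits $Y$ and $\bar Y$ are closed. They are bundles of affine spaces over $X_L$. A representative $w_0\in L(X)^{\rm der}(k)$ of the longest Weyl element of $L(X)$ inverts $\lambda$, so it exchanges $Y$ and $\bar Y$. We write $g^\nu$ for $|\nu(g)|$, and $R$ for right translation.

Throughout the paper we assume that
\begin{equation}\label{char}
\det(\Fu/\Fu\cap\Fh)=\rho_Q-\rho_0\quad\text{in } X^*(H_L)\otimes\BR.
\end{equation}
This always holds on $T\cap H$, by Proposition \ref{main prop} below. It is a precise form of the statement that the modular character of $H\cap Q$ extends to $L$, which is read off from the classification in \cite[\S1.1]{W}.

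By \eqref{char}, rational volume forms on the fibers of $Y$ and $\bar Y$ over $x_0$ spread out to densities on all fibers. Integration along the fibers gives surjections $\CF,\bar\CF:C_c^\infty(X)\to C_c^\infty(X_L)$, both locally and adelically, such that
$$\CF(R(lu)\Phi)=l^{\rho_Q-\rho_0}R(l)\CF\Phi,\qquad \bar\CF(R(l\bar u)\Phi)=l^{\rho_0-\rho_Q}R(l)\bar\CF\Phi.$$
The map $\CF$ is Wan's transfer. Local measures on $X$ and $X_L$ come from rational invariant volume forms. We choose them so that, at $x_0$, the form on $X$ is the product of the forms on $X_L$ and on the two fibers.

Let $F$ be a completion of $k$, or a finite product of completions. For an irreducible tempered representation $\sigma$ of $L(F)$, let $\pi_\sigma$ be the Langlands quotient of the normalized induction $I_Q(\sigma,\rho_0)$. We fix good maximal compact subgroups $K\subset G$ and $K_L=K\cap L$. From now on $a=\lambda(t)$, and $\lim_a$ means that $|t|\to\infty$ at each place of $F$.

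\begin{defn}
A continuous invariant sesquilinear form $J$ on $C_c^\infty(X(F))$ has type $\pi$ if, for $K$-finite $\Phi_i$, the function $g\mapsto J(R(g)\Phi_1,\Phi_2)$ is a finite sum of matrix coefficients of $\pi$. Let $J^L$ be a form of type $\sigma$ on $C_c^\infty(X_L(F))$. A lift of $J^L$ is a form $J$ of type $\pi_\sigma$ such that, for all $K$-finite $\Phi_i$,
\begin{equation}\label{lift}
\lim_a a^{\rho_Q-\rho_0}J(R(a)\Phi_1,\Phi_2)=J^L(\bar\CF\Phi_1,\CF\Phi_2).
\end{equation}
\end{defn}

A lift is unique when it exists (Lemma \ref{unique}). Our first theorem says that lifting carries Plancherel densities to Plancherel densities, with no change of measure.

\begin{thm}\label{local thm}
Let $F=k_v$, archimedean or not. Let $\int J^L_\sigma\,d\mu(\sigma)$ be a Plancherel decomposition of the inner product of $L^2(X_L(F))$, with all $J^L_\sigma\ne0$. For almost all $\sigma$, the representation $\sigma$ is tempered, $\pi_\sigma$ is unitary, and $J^L_\sigma$ has a positive semidefinite lift $J_\sigma$. Moreover $\int J_\sigma\,d\mu(\sigma)$ is the part of the Plancherel decomposition of $L^2(X(F))$ carried by the representations with Langlands exponent $\rho_0$.
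\end{thm}

We turn to the global statement. Let $A_L$ be the split center of $L$, let $r=\dim A_L$, and let $\Fa_L=X_*(A_L)\otimes\BR$.

\begin{defn}
We call $X$ elliptic if $A_L\subset H$ and the restrictions of $\Sigma_0^+$ to $A_L$ span $\Fa_L^*$.
\end{defn}

This is the case in which the conjecture concerns the discrete spectrum, see \S\ref{dual}. Let $\hat\Fg_j$ be the $j$-eigenspace of $2\rho_0$ in the dual Lie algebra. It is a representation of ${}^LL$. By its weights we mean the projections to $\Fa_L$ of the coroots occurring in it, and we write $\hat\Fg_\beta$ for the part of weight $\beta$. For elliptic $X$, the set $D$ of weights of $\hat\Fg_2$ is a basis of $\Fa_L$ (Lemma \ref{basis}). Give $X_*(A_L)$ covolume one in $\Fa_L$, and define the rational number
$$\kappa=\mathrm{covol}(\mathbb ZD).$$

Let $\sigma$ be a cuspidal automorphic representation of $L(\BA)$, trivial on $A_L(\BA)$ and tempered at every place. We realize $\sigma$ on its full isotypic space in the cuspidal spectrum. Put
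\begin{equation}\label{m}
m^S(\sigma)=\lim_{z\to1}\,(z-1)^r\prod_{j\ge1}\frac{L^S(jz/2,\sigma,\hat\Fg_j)}{L^S(1+jz/2,\sigma,\hat\Fg_j)},
\end{equation}
with Satake parameters normalized as in the Gindikin--Karpelevich formula. We need one analytic hypothesis.
\begin{itemize}
\item[(H)] If $\beta$ is a weight of $\hat\Fg_1$ and $2\beta\notin D$, then $L^S(s,\sigma,\hat\Fg_\beta)$ is finite at $s=1/2$.
\end{itemize}
It is empty if $\hat\Fg_1=0$ or $r=1$. In general the values in (H) are factors of the conjectural $L$-value of $X_L$.

On $G(\BA)$ and $L(\BA)$ we use rational volume forms at the places in $S$, and we give $K^S$ and $K_L^S$ volume one. Passing to Tamagawa measures only multiplies both sides of \eqref{SV} by the volume of $K^S$. Petersson products on $L$ are taken modulo the connected central subgroup $\Fa_L$.

Let $\chi$ be the cuspidal datum of $G$ represented by $(L,\sigma)$. Let $\Theta_{\Phi,\chi}$ be the $\chi$-component of $\Theta_\Phi$ in the space of functions of uniform moderate growth \cite[\S2.9]{BPCZ}. For a test function $\Psi$ on $X_L(\BA)$, let $\Theta^\sigma_\Psi$ be the projection of its theta series to $\sigma$. We say that $\sigma$ is distinguished if some $\Theta_\Psi^\sigma$ is nonzero. Global test functions will be $K$-finite.

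\begin{thm}\label{main theorem}
Suppose that $X$ is elliptic and that $\sigma$ satisfies {\rm(H)}.
\begin{enumerate}
\item The residues of Eisenstein series
$$\CE f=\lim_{s\to\rho_0}\prod_{\beta\in D}\pair{s-\rho_0,\beta}\,E(f,s)$$
exist and are square integrable. They span a space $\CR$ which is nonzero exactly when $m^S(\sigma)\neq0$, and is then a multiple of $\pi=\otimes_v\pi_{\sigma_v}$. This is the case if $\sigma$ is distinguished.
\item There is an element $\sz$ of the Bernstein center at two finite places, acting trivially on $\pi$, such that $\sz\Theta_{\Phi,\chi}$ is square integrable for all $\Phi$. The projection $\Theta^\pi_\Phi$ of $\sz\Theta_{\Phi,\chi}$ to $\CR$ does not depend on $\sz$.
\item Suppose that $\CR\ne0$. Regard
$$J^\aut_X=\pair{\Theta^\pi_{\Phi_1},\Theta^\pi_{\Phi_2}},\qquad J^\aut_{X_L}=\pair{\Theta^\sigma_{\Psi_1},\Theta^\sigma_{\Psi_2}}$$
as forms on the test functions over $k_S$. Then
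$$J_X^\aut\ \text{ is the lift of }\ \frac{\kappa}{m^S(\sigma)}\,J^\aut_{X_L}.$$
\end{enumerate}
\end{thm}

Period integrals of residual representations often diverge, and part (2) is our definition of the left side of \eqref{SV}. It imitates the use of Hecke operators to regularize theta integrals \cite{I1}. When $\Theta_{\Phi,\chi}$ is already square integrable, it amounts to extending the period by continuity from pseudo-Eisenstein series, in the spirit of \cite{LO1,BPCZ}.

\begin{cor}\label{main cor}
In the situation of Theorem \ref{main theorem}, let $\sigma$ be distinguished, and let $J_v^L$ be forms of type $\sigma_v$ for $v\in S$. Then
$$J^\aut_{X_L}=q\cdot\CL^S\cdot\prod_{v\in S}J_v^L$$
if and only if each $J_v^L$ has a lift $J_v$ and
$$J^\aut_X=\kappa q\cdot\frac{\CL^S}{m^S(\sigma)}\cdot\prod_{v\in S}J_v.$$
\end{cor}

By Theorem \ref{local thm}, the lifts of the Plancherel densities of $X_L$ are the Plancherel densities of $X$. Remark \ref{continuity} shows that this is compatible with continuity in $\sigma_v$. The corollary is therefore the equivalence of \eqref{SV} for $X$ and for $X_L$. Known tempered cases then give the following formulas.

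\begin{thm}\label{explicit}
In each row of the table below, \eqref{SV} holds for the residual representation $\pi=\otimes_v\pi_{\sigma_v}$, with the indicated $q$ and $\CL$. The local factors are the Plancherel densities of $X(k_v)$ relative to the Plancherel measures of $U_n$, $\PGL_3$ and $\PGL_2^3$ respectively.
\end{thm}

\begin{center}
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
No. & $G$ & $H$ & $\sigma$ & $q$ & $\CL$\\ \hline
1 & $U_{2n}$ & $\Sp_{2n}$ & $\tau_1\times\dots\times\tau_d$ & $2^{-d}$ & $\dfrac{L(2,\sigma,\As)}{L(1,\sigma,\As\otimes\eta)}$\\ \hline
2 & $E_6$ & $F_4$ & $\tau\otimes\tilde\tau$ & $1/3$ & $\dfrac{\zeta(2)\zeta(6)L(4,\tau,\Ad)}{L(1,\tau,\Ad)}$\\ \hline
3 & $\mathrm{PSO}_8$ & $G_2$ & $\tau_1\otimes\tau_2\otimes\tau_3$ & $1/8$ & $\dfrac{\zeta(2)L(3/2,\tau_1\times\tau_2\times\tau_3)}{L(1,\sigma,\Ad)}$\\ \hline
\end{tabular}
\end{center}

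All the $\tau$'s are cuspidal and everywhere tempered. In Model 1, $U_{2n}$ is the quasi-split unitary group of a quadratic extension $E/k$ with character $\eta$. The $\tau_i$ are distinct representations of $\GL_{n_i}(\BA_E)$, distinguished by $\GL_{n_i}(\BA)$, with $\sum n_i=n$. Thus $2^d$ is the order of the component group of the parameter. In Models 2 and 3 the group $G$ is split and adjoint. In Model 2, $\tau$ is a representation of $\PGL_3(\BA)$. In Model 3, the $\tau_i$ are representations of $\PGL_2(\BA)$ with nonzero trilinear period.

\begin{rmk}
We do not prove \eqref{SV} for a general tempered variety. We treat only the member $\otimes_v\pi_{\sigma_v}$ of the Arthur packet and, apart from Model 1, only cuspidal $\sigma$. If $m^S(\sigma)=0$, then $\pi$ might still be automorphic by another construction, and Theorem \ref{main theorem} says nothing about its periods.
\end{rmk}

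We now describe the proofs. Both theorems come from computing the limit \eqref{lift} in two ways. Locally, the matrix coefficients of $L^2(X)$ along $\lambda$ concentrate at the fixed points of $\lambda$, and $X_L$ is the unique component with the slowest decay. Globally, the same limit expresses the Petersson product on $\CR$ through the constant terms along $Q$ and $\bar Q$. The relevant parts of the constant terms of $\Theta_\Phi$ come from $Y$ and $\bar Y$ alone.

Instead of listing double cosets, we separate orbits by their exponents. The group $B_L=L\cap P(X)$ is a Borel subgroup of $L$. Put $B=B_LU$ and $\rho=\rho_B=\rho_Q+\rho_L$. For a geometric orbit $Z=zB$ in $X$, define
$$\Ex(Z)=\{\nu\in X^*(T)\otimes\BR:\ \nu+\rho=\det\Fb_z\ \text{ in } X^*(B_z)\otimes\BR\}.$$
This is a nonempty affine subspace. Let $\Fa_X^*$ be the space of real characters of $T$ vanishing on $T\cap H$. It is orthogonal to $\Sigma_0^+$.

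\begin{prop}\label{main prop}
The following hold without assuming \eqref{char}.
\begin{enumerate}
\item The orbit $x_0B_L$ is open in $X_L$ and has stabilizer $T\cap H$, so $X_L$ is spherical and tempered. Every $G(k_v)$-orbit in $X(k_v)$ meets $X_L(k_v)$. The two sides of \eqref{char} agree on $T\cap H$.
\item For every $B$-orbit $Z$ there is $w\in W$ such that $w\Sigma_0^+$ consists of positive roots and $\Ex(Z)\subset w(\rho_0+\Fa_X^*)$.
\item If $\rho_0\in\Ex(Z)$, then $Z\subset Y$.
\end{enumerate}
\end{prop}

Part (2) is a version of Sakellaridis's description of the unramified spectrum \cite{S}. Like that description, it rests on Knop's action on Borel orbits \cite{K2}.

\subsection{Comparison with the relative Langlands duality}\label{dual}
This subsection is not used in the proofs. Let $G$ be split, and suppose that $X$ has a dual quadruple $(\hat G,\hat G_X,\hat\iota,S_X)$ in the sense of \cite{BSV}. The homomorphism $\hat\iota$ is principal in the dual group of $L(X)$, so $\hat L$ is the centralizer of its diagonal torus, as in \cite[\S1.2]{W}.

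Suppose that a discrete parameter factors through $\hat G_X\times\SL_2$. Then $\hat G_X\subset\hat L$ is semisimple, and no proper Levi subgroup contains both $\hat L$ and the image of $\hat\iota$. These two facts give the two conditions of ellipticity.

Write $\hat\Fg=\bigoplus_j\hat\rho_j\otimes\mathrm{Sym}^j$ under $\hat G_X\times\SL_2$. The expected dual of $X_L$ is $(\hat L,\hat G_X,1,S_X\oplus\hat\Fg_1)$. The two conjectural $L$-values are therefore
$$\CL_X=\frac{L(\frac12,S_X)\prod_{j\geq0}L(1+\frac j2,\hat\rho_j)}{L(1,\Ad)^2},\qquad \CL_{X_L}=\frac{L(\frac12,S_X\oplus\hat\Fg_1)\,L^*(1,\hat\Fg_0)}{L(1,\Ad)^2},$$
where a star denotes the leading coefficient. Since $\hat\Fg_j=\hat\rho_j\oplus\hat\Fg_{j+2}$, the product \eqref{m} telescopes:
$$m(\sigma)=\frac{L(\frac12,\hat\Fg_1)\,L^*(1,\hat\Fg_2)}{\prod_{j\ge1}L(1+\frac j2,\hat\rho_j)}=\frac{\CL_{X_L}}{\CL_X}.$$
So Corollary \ref{main cor} produces exactly the $L$-value predicted in \cite{BSV}, and confirms Wan's suggestion. When $X$ is a point, Theorem \ref{main theorem}(3) is Langlands' formula $\kappa$ for the Tamagawa number of $G$.

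\subsection{Organization of the paper}
Sections 2 and 3 deduce the global and the local theorem from Proposition \ref{main prop}, which is proved in Section 4. Section 5 treats the three models.

\section{The proof of the period identity}

We first recall a lemma of Langlands \cite[Chapters IV and XI]{BW}. Let $\sigma$ be a tempered representation of $L(F)$ with central character $\omega$. Let $f\in I_Q(\sigma,\rho_0)$ and $f'\in I_Q(\sigma,-\rho_0)$ be smooth vectors, and put
$$(f,f')=\int_{\bar U(F)}\pair{f(\bar u),f'(\bar u)}d\bar u,\qquad Mf(g)=\int_{\bar U(F)}f(\bar ug)d\bar u.$$
For irreducible $\sigma$, the image of $M$ is $\pi_\sigma$. The lemma states that
\begin{equation}\label{Langlands}
\lim_a\omega(a)^{-1}a^{\rho_Q-\rho_0}(R(a)f,f')=\pair{Mf(1),f'(1)}.
\end{equation}

\begin{lem}\label{unique}
A form $J^L$ has at most one lift.
\end{lem}

\begin{proof}
The $K$-finite matrix coefficients of $\pi_\sigma$ span an irreducible module over the Hecke algebra of $G\times G$. If $J$ is a nonzero form of type $\pi_\sigma$, the functions $J(R(g)\Phi_1,\Phi_2)$ span a nonzero submodule, hence all of it. By \eqref{Langlands}, the limits in \eqref{lift} cannot all be zero. Apply this to the difference of two lifts.
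\end{proof}

For the rest of this section we keep the hypotheses of Theorem \ref{main theorem}.

\subsection{The residual representation}\label{residual}

\begin{lem}\label{basis}
The set $D$ is a basis of $\Fa_L$, and $\rho_0$ lies in the open cone $\mathcal C$ spanned by $D$.
\end{lem}

\begin{proof}
The reductive algebra $\bigoplus_j\hat\Fg_{2j}$ contains the dual Lie algebra of $L(X)$. So $2\rho_0$ is the neutral element of an $\mathfrak{sl}_2$-triple in it. Since $2\rho_0$ is dominant, it takes the value $0$ or $2$ on each simple root of this algebra. The simple roots of value $0$ are those of $\hat L$. Hence $D$ consists of one projection for each Galois orbit of simple roots of value $2$, and $D$ is linearly independent.

The projections of the positive coroots of $L(X)$ are non-negative combinations of $D$, and by ellipticity they span $\Fa_L$. Finally, $\rho_0$ is a combination of all these projections with positive coefficients.
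\end{proof}

For an automorphic form $\varphi$, let $\varphi_Q\in I_Q(\sigma,-\rho_0)$ be the term of exponent $-\rho_0$ and polynomial degree zero in the $\sigma$-component of its constant term along $Q$. Define $\varphi_{\bar Q}\in I_{\bar Q}(\sigma,\rho_0)$ in the same way. We also write $(\,,)$ for the adelic pairing of induced representations. With our measures it agrees on $K^S$-invariant vectors with the pairing over $k_S$.

\begin{prop}\label{norm}
The residue $\CE f$ exists and is square integrable. For every square integrable automorphic form $\varphi$,
\begin{equation}\label{adjunction}
\pair{\CE f,\varphi}=\kappa\,(f,\varphi_Q).
\end{equation}
\end{prop}

\begin{proof}
We use the following facts from \cite[II.2.1, III.1, IV.1, IV.3]{MW}. Let $\theta_\bff$ and $\theta_{\bff'}$ be the pseudo-Eisenstein series of Paley--Wiener sections $\bff(s)\in I_Q(\sigma,s)$ and $\bff'(s)\in I_P(\sigma,s)$, where $P$ has Levi factor $L$. Then
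$$\pair{\theta_\bff,\theta_{\bff'}}=\int_{\Re s\gg0}\pair{E(\bff(s),s),\theta_{\bff'}}ds=\int_{\Re s\gg0}\sum_w\big(M_{P|Q}(w,s)\bff(s),\bff'(-w\bar s)\big)ds.$$
Multiplication of $\bff$ by $(s,s)$ defines a self-adjoint operator $\Delta$ on $L^2_\chi$, which is bounded above. The operators $M_{P|Q}(w,s)$ are products of rank one operators. On a given $K$-type, a rank one operator has finitely many poles in the closed right half plane. They are real and simple, and away from them the operator is bounded in vertical strips. Finally, an Eisenstein series has the same singularities as its constant terms.

We locate the singular hyperplanes through $\rho_0$. A rank one operator is a product of local operators at $S$ and of quotients $L^S(\pair{s,\beta},\sigma,\hat\Fg_\beta)/L^S(1+\pair{s,\beta},\sigma,\hat\Fg_\beta)$, with $\beta$ on a fixed ray. Since $\sigma$ is tempered, the local operators are holomorphic at $\rho_0$, and the Euler products converge absolutely to the right of $1$. A pole at $\rho_0$ therefore requires a weight of $\hat\Fg_1$ or $\hat\Fg_2$ on the ray. By (H), the ray then contains an element of $D$. Thus $\CE f$ exists.

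Call $\bff$ admissible if it vanishes on every singular hyperplane that meets the positive chamber and avoids $\rho_0$. For admissible $\bff$, the function
$$b(u)=\prod_{\beta\in D}\pair{u,\beta}\cdot\pair{E(\bff(\rho_0+u),\rho_0+u),\theta_{\bff'}}$$
is holomorphic and rapidly decreasing in vertical strips, as long as $\rho_0+\Re u$ is in the positive chamber. Moving the contour gives, for $y>0$,
\begin{equation}\label{heat}
\pair{e^{y(\Delta-|\rho_0|^2)}\theta_\bff,\theta_{\bff'}}=\int_{\Re u=\rho_0/y}\frac{e^{y(2(\rho_0,u)+(u,u))}}{\prod_{\beta\in D}\pair{u,\beta}}\,b(u)\,du.
\end{equation}

Let $y\to\infty$. The fraction is $O(y^re^{-y|\operatorname{Im}u|^2})$ on the contour. So we may replace $b$ by its Taylor polynomial $p$ of degree $r$ at $0$, with an error $O(y^{-1/2})$. Next we substitute
$$\prod_{\beta\in D}\pair{u,\beta}^{-1}=\kappa^{-1}\int_{\mathcal C}e^{-\pair{u,\xi}}d\xi.$$
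The integral becomes $\kappa^{-1}\int_{\mathcal C}p(-\partial)g_y$, where $g_y$ is the Gaussian probability density with center $2y\rho_0$ and variance $2y$. By Lemma \ref{basis}, this tends to
$$\kappa^{-1}p(0)=\kappa^{-1}\pair{\CE\bff(\rho_0),\theta_{\bff'}}.$$

Taking $\bff'=\bff$, the finiteness of this limit shows that the spectral measure of $\theta_\bff$ is supported in $(-\infty,|\rho_0|^2]$. Hence $e^{y(\Delta-|\rho_0|^2)}\theta_\bff$ converges in $L^2$. Its limit has the same pairing as $\kappa^{-1}\CE\bff(\rho_0)$ with every pseudo-Eisenstein series, so the two functions are equal. In particular $\CE f$ is square integrable.

Given $f$ and $\varphi$, choose an admissible $\bff$ that agrees with $f$ to high order at $\rho_0$. Require also that it vanish to high order at $-\bar s$, for every other exponent $s$ of $\varphi$ along $Q$. By unfolding, $\pair{e^{y(\Delta-|\rho_0|^2)}\theta_\bff,\varphi}$ is a polynomial in $y$, with value $(f,\varphi_Q)$ at $y=0$. It has the finite limit $\kappa^{-1}\pair{\CE f,\varphi}$, so it is constant. This proves \eqref{adjunction}.
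\end{proof}

The stabilizer of $\rho_0$ in $W$ is $W_L$. So only one intertwining operator contributes to $(\CE f)_{\bar Q}$, and the Gindikin--Karpelevich formula gives
\begin{equation}\label{GK}
(\CE f)_{\bar Q}=m^S(\sigma)\,Mf
\end{equation}
for $K^S$-invariant $f$, where $M$ is the operator over $k_S$.

If $\CE f\ne0$, then $(\CE f)_Q\ne0$ by \eqref{adjunction}. This term can only come from $w_0$. Hence $w_0\sigma\cong\sigma$, and
\begin{equation}\label{flip}
\varphi_{\bar Q}(g)=\varphi_Q(w_0g),\qquad\varphi\in\CR.
\end{equation}
It follows that $\CE$ and $m^S(\sigma)M$ have the same kernel. This proves Theorem \ref{main theorem}(1), except for its last sentence.

\subsection{The constant terms of the theta series}
Let $P=LU_P$ be a parabolic subgroup. Let $\phi_P(\Phi)$ be the $\sigma$-component of the normalized constant term of $\Theta_\Phi$ along $P$, restricted to $L(\BA)$. We view it as a function on $\Fa_L$ with values in $\sigma$.

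Call a finite place $v$ good if $G$ splits at $v$ and $\sigma_v$ is unramified. The image $\Lambda_v$ of $L(k_v)$ in $\Fa_L$ is a lattice. The center $\BC[\hat T]^{W_L}$ of the Iwahori block of $L(k_v)$ acts on $\phi_P(\Phi)$ through the ring $\BC[\Lambda_v]$ of difference operators. The symbol at $s$ of a central element is its value on the twist of $\sigma_v$ by $s$. The center $\BC[\hat T]^W$ of the Iwahori block of $G(k_v)$ acts through its inclusion in $\BC[\hat T]^{W_L}$.

\begin{lem}\label{support}
Let $v$ be good and let $X'\subset X$ be open and $P$-stable. There is an ideal $I\subset\BC[\Lambda_v]$ with the following properties. It kills $\phi_P(\Phi)$ whenever $\Phi_v$ is supported in $X'(k_v)$. Each zero $s$ of $I$ satisfies $-\Re s\in\Ex(Z)$ for some orbit $Z\subset X'$ of $B'=B_LU_P$, where $\Ex$ is formed with respect to $B'$.
\end{lem}

\begin{proof}
Filter $C_c^\infty(X'(k_v))$ by the finitely many $B'(k_v)$-orbits. On the normalized Jacquet module of the orbit of $z$, an element $b\in B'_z(k_v)$ acts by the scalar $b^{\rho_{B'}}|\det(b|\Fb'_z)|^{-1}$. So the unramified part of the Jacquet module along $B'$ is killed by an ideal of $\BC[\hat T]$ whose zeros have real part in $-\bigcup_Z\Ex(Z)$.

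The Jacquet functor along $B_L$ is faithful on the Iwahori block of $L(k_v)$. Hence the $W_L$-invariants of this ideal kill the Iwahori component of the Jacquet module along $P$. The map $\Phi_v\mapsto\phi_P(\Phi)$ factors through that component. Let $I$ be generated by the images of these invariants. Since $\sigma_v$ is tempered, the Satake parameter of its twist by $s$ has real part $\Re s$, which is fixed by $W_L$. The assertion about the zeros follows.
\end{proof}

\begin{prop}\label{theta}
There is an element $\sz$ of the Bernstein center at two good places, acting trivially on $I_Q(\sigma,\pm\rho_0)$, such that $\vartheta_\Phi=\sz\Theta_{\Phi,\chi}$ is a square integrable automorphic form for every $\Phi$. Moreover
\begin{equation}\label{constant}
(\vartheta_\Phi)_Q(g)=\Theta^\sigma_{\CF(R(g)\Phi)}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the shortest exponents are isolated and negative.} Apply Lemma \ref{support} with $X'=X$, and let $s$ be a zero of $I$. Proposition \ref{main prop}(2), conjugated to $B'$, gives
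$$-\Re s=w(\rho_0+\nu),\qquad \nu\in\Fa_X^*,$$
with $w\Sigma_0^+$ positive for $B'$. Note that $|\Re s|^2=|\rho_0|^2+|\nu|^2$.

Suppose that $\nu$ is so small that every root of $U$ is positive on $\rho_0+\nu$. Then the roots orthogonal to $\rho_0+\nu$ are roots of $L$. They include all roots of $w^{-1}Lw$, because $\Re s\in\Fa_L^*$. So $w$ normalizes $L$, and $\nu$ is orthogonal to the roots of $L$. Now $\rho_0+\nu$ is the dominant element of a Galois stable $W$-orbit, so it is Galois invariant. Thus $\nu\in\Fa_L^*$. But $\Fa_L^*$ is orthogonal to $\Fa_X^*$, since $A_L\subset H$. Hence $\nu=0$.

It follows that the zeros with $|\Re s|=|\rho_0|$ form an open compact subset of the affine variety defined by $I$. So they are finitely many isolated points.

For such a zero, $w\rho_0$ and $\rho_0$ are both Galois invariant, so they are conjugate under the relative Weyl group. Therefore $w$ normalizes $A_L$, and by ellipticity the restrictions of $w\Sigma_0^+$ to $A_L$ span $\Fa_L^*$. They are non-negative combinations of the simple roots of $P$, and $-\Re s$ is their half sum. Hence
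\begin{equation}\label{negative}
-\Re s\ \text{ is a strictly positive combination of the simple roots of }P.
\end{equation}

\emph{Step 2: construction of $\sz$.} The remaining zeros, for all $P$, have a closed image in $\hat T/W$. This image avoids the parameters of $I_Q(\sigma_v,\pm\rho_0)$, whose real parts are shorter. Choose $\sz_v\in\BC[\hat T]^W$ that vanishes on this image and equals $1$ at those parameters, and replace it by a high power. Then $\sz_v\phi_P(\Phi)$ is killed by an ideal of finite codimension in $\BC[\Lambda_v]$. This ideal is independent of $\Phi$, and its zeros satisfy \eqref{negative}.

Put $\sz=\sz_{v_1}\sz_{v_2}$, where $v_1,v_2$ are good places of different residue characteristics. The translates of $\sz\phi_P(\Phi)$ by $\Lambda_{v_1}+\Lambda_{v_2}$ span a finite-dimensional space, and this subgroup is dense in $\Fa_L$. So $\sz\phi_P(\Phi)$ is an exponential polynomial. Its degree is bounded, and its exponents lie in a fixed finite set and satisfy \eqref{negative}.

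Apply this to the $K$-translates of $\Phi$. We find that an ideal of finite codimension in the center of the enveloping algebra kills all cuspidal components of $\vartheta_\Phi$. By \cite[I.3.7]{MW} it kills $\vartheta_\Phi$, which is therefore an automorphic form. By \eqref{negative} and Langlands' criterion \cite[I.4.11]{MW}, it is square integrable.

\emph{Step 3: only $Y$ contributes to the exponent $-\rho_0$.} Write $\phi_Q=\phi'+\phi''$, where $\phi'$ comes from the points of $Y(k)$ and $\phi''$ from the other points of $X(k)$. The fibers of $Y(k)\to X_L(k)$ are $U(k)$-orbits. Unfolding gives
$$\phi'(\Phi)(l)=l^{-\rho_0}\,\Theta^\sigma_{\CF\Phi}(l).$$
Since $A_L$ acts trivially on $X_L$, this function has the single exponent $-\rho_0$, and $\sz\phi'=\phi'$. It remains to show that $\sz\phi''$ has no term of exponent $-\rho_0$.

Let $\ell(\Phi)$ be a scalar coefficient of that term. By Step 2, we can compute $\ell(\Phi)$ by integrating $\phi''(\Phi)$ against a fixed element of $C_c^\infty(\Fa_L)\otimes\sigma$. Fix the components of $\Phi$ away from $v=v_1$. Then $\ell$ is an absolutely convergent integral of the values of $\Phi_v$ at points outside $Y(k_v)$.

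If $\Phi_v$ is supported outside $Y(k_v)$, then $\phi''=\phi_Q$. In this case $\ell(\Phi)=0$, by Lemma \ref{support} for $X'=X-Y$ and Proposition \ref{main prop}(3). In general, multiply $\Phi_v$ by the characteristic functions of an increasing sequence of compact open sets exhausting $(X-Y)(k_v)$. Dominated convergence gives $\ell(\Phi)=0$. This proves \eqref{constant} for $g\in K$, and hence for all $g$.
\end{proof}

\subsection{The proof of Theorem \ref{main theorem} and Corollary \ref{main cor}}
If $\sz$ and $\sz'$ are two elements as in part (2), both give the same projection as $\sz\sz'$. With Proposition \ref{theta}, this proves part (2). By \eqref{adjunction}, the forms $\vartheta_\Phi$ and $\Theta_\Phi^\pi$ have the same term $(\cdot)_Q$. So \eqref{constant} gives
\begin{equation}\label{plus}
(\Theta^\pi_\Phi)_Q(g)=\Theta^\sigma_{\CF(R(g)\Phi)}.
\end{equation}
In particular $\CR\ne0$ when $\sigma$ is distinguished, which completes part (1).

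Suppose that $\CR\ne0$. From \eqref{plus}, \eqref{flip} and $\bar Y=Yw_0$ we get
\begin{equation}\label{minus}
(\Theta^\pi_\Phi)_{\bar Q}(1)=\Theta^\sigma_{\bar\CF\Phi}.
\end{equation}
Write $\Theta^\pi_{\Phi_1}=\CE f$ with $f$ invariant under $K^S$, and put $\varphi=\Theta^\pi_{\Phi_2}$. We apply in turn \eqref{adjunction}, \eqref{Langlands} and \eqref{GK}:
\begin{align*}
\lim_aa^{\rho_Q-\rho_0}\pair{R(a)\CE f,\varphi}&=\kappa\lim_aa^{\rho_Q-\rho_0}(R(a)f,\varphi_Q)\\
&=\kappa\,\pair{Mf(1),\varphi_Q(1)}\\
&=\frac{\kappa}{m^S(\sigma)}\pair{(\CE f)_{\bar Q}(1),\varphi_Q(1)}.
\end{align*}
By \eqref{plus} and \eqref{minus}, the last inner product is $J^\aut_{X_L}(\bar\CF\Phi_1,\CF\Phi_2)$. This proves part (3).

For the corollary, suppose that $J^\aut_{X_L}$ factors as stated. Fix $v\in S$, and fix test functions at the other places $v'\in S$ with $J_{v'}^L(\bar\CF\Phi_{1,v'},\CF\Phi_{2,v'})\neq0$. Take the limit \eqref{lift} of $J_X^\aut$ at those places only. The result is a form of type $\pi_{\sigma_v}$, and it lifts a nonzero multiple of $J^L_v$. So the lifts $J_v$ exist, and the second formula follows from Lemma \ref{unique}. Conversely, the second formula gives the first on taking the limit \eqref{lift}, because $\CF$ and $\bar\CF$ are surjective. \qed

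\section{The proof of Theorem \ref{local thm}}

In this section $F=k_v$, and we identify varieties with their $F$-points when no confusion can arise. The link between the decay of matrix coefficients and the weights on $\Fg/\Fh$ is due to Benoist and Kobayashi \cite{BK}; see also \cite{BL}. We need the exact leading term.

\subsection{The asymptotics of matrix coefficients}
Let $\gamma$ be a cocharacter of $G$ over $F$, with associated unipotent groups $U_\gamma$ and $\bar U_\gamma$. For $y$ in the fixed locus $X^\gamma$, let $d_y(\gamma)$ be the sum of the positive weights of $\gamma$ on $T_yX$. Since stabilizers are reductive, $T_yX$ is a self-dual representation of $G_y$.

\begin{lem}\label{dynamics}
Let $d_{\min}$ be the minimum of $d_y(\gamma)$ on $X^\gamma(F)$. For $\Phi_i\in C_c^\infty(X)$, as $|t|\to\infty$,
$$|t|^{d_{\min}}\pair{R(\gamma(t))\Phi_1,\Phi_2}\longrightarrow\int_{d_y(\gamma)=d_{\min}}\Big(\int_{y\bar U_\gamma}\Phi_1\Big)\Big(\int_{yU_\gamma}\overline{\Phi_2}\Big).$$
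The densities on the two unipotent orbits are invariant, and the product of the three densities at $y$ is the density of $X$.
\end{lem}

\begin{proof}
Embed $X$ equivariantly as a closed subvariety of a representation $V_-\oplus V_0\oplus V_+$ of $\mathbb G_m$. The integrand on the left is supported on points $x$ such that $x$ and $x\gamma(t)$ lie in fixed compact sets. For $|t_0|$ large, consider the points $x\gamma(t')$ with $|t_0|\le|t'|\le|t/t_0|$. They share a bounded $V_0$-coordinate and have uniformly small $V_\pm$-coordinates. So they are close to a compact subset of $X^\gamma(F)$.

Use a partition of unity in the $V_0$-coordinate, and translate $\Phi_1$ and $\Phi_2$ by $\gamma(t_0)^{\pm1}$. We may then assume that, for $x$ in the support of the integrand, the whole segment $x\gamma(t')$ with $1\le|t'|\le|t|$ stays in a small neighborhood of one fixed point $y_0$.

Choose $\gamma$-stable complements $\mathfrak q_+$ and $\mathfrak q_-$ to the stabilizer of $y_0$ in the Lie algebras of $U_\gamma$ and $\bar U_\gamma$. The map $(y,\xi,\xi')\mapsto y\exp(\xi)\exp(\xi')$ on $X^\gamma\times\mathfrak q_+\times\mathfrak q_-$ is equivariant, and it is \'etale at $(y_0,0,0)$. It gives coordinates in which the action is linear along our segments. Let $c_t$ be the resulting contraction of $\mathfrak q_\pm$, and let $\varrho$ be the density of the measure in these coordinates. After rescaling $\xi'$, the inner product is
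$$|t|^{-d_{y_0}(\gamma)}\int\Phi_1(y,c_t\xi,\xi')\,\overline{\Phi_2(y,\xi,c_t\xi')}\,\varrho(y,\xi,c_t\xi')\,dy\,d\xi\,d\xi'.$$
Invariance of the measure gives $\varrho(y,\xi,0)=\varrho(y,0,0)$. The lemma follows by dominated convergence. The densities $d\xi$ and $d\xi'$ are the invariant ones, because a continuous positive density that is homogeneous under a contraction is unique up to a scalar.
\end{proof}

For a real parameter $\nu$, let $\Xi_\nu$ be the spherical function of $I_B(\nu)$. We have $\Xi_\nu(g^{-1})=\Xi_{-\nu}(g)$. Also $\Xi_{-\rho_0}=\Xi_{\rho_0}$, because $w_0\rho_0=-\rho_0$.

\begin{lem}\label{bound}
If $\Phi_i\in L^2(X)$ span $K$-modules of dimension at most $N$, then
$$|\pair{R(g)\Phi_1,\Phi_2}|\le N\,\|\Phi_1\|\,\|\Phi_2\|\,\Xi_{\rho_0}(g).$$
\end{lem}

\begin{proof}
We construct a positive eigenfunction and apply the Schur test. Take a complement of $\mathfrak t\cap\Fh$ in $\mathfrak t$, and add to it the nilradical of $\Fb_L$. This is an ideal of $\Fb_L$. Contract the volume form of $X_L$ with its top exterior power. By Proposition \ref{main prop}(1), we obtain a nonzero regular $B_L$-eigenfunction $h$ on $X_L$ of weight $2\rho_L$.

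We claim that $|h|^{-c}$ is locally integrable for $c<1/2$. The pullback of $h$ to $L$ is an anticanonical section on $L/B_L$. By resolution of singularities, it suffices to show that every nonzero anticanonical section has log canonical threshold at least $1/2$ over $\BC$. The threshold is $L$-invariant and Zariski lower semicontinuous on the projective space of sections \cite{DK}. So its minimum is attained at a highest weight vector. For that section, the integral of $|\cdot|^{-c}$ over a maximal compact subgroup is the Gindikin--Karpelevich integral with parameter $(1-2c)\rho_L$. This converges for $c<1/2$, which proves the claim.

The formula $\Phi\mapsto\int_{X_L}\CF\Phi\,|h|^{-c}$ now defines a positive Radon measure on $X$. It transforms under $B$ by the character $\rho+\nu_c$, where $\nu_c=-\rho_0-(1-2c)\rho_L$. Let $\Omega$ be its average over $K$. Put $A_g=e_KR(g)e_K$, where $e_K$ is the projection to the $K$-invariants. Then
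$$A_g^*\Omega=\Xi_{\nu_c}(g)\Omega,\qquad A_g\Omega=\Xi_{\nu_c}(g^{-1})\Omega.$$
Integrating these identities against test functions in $g$ shows that $\Omega$ has a smooth density, which is positive on every $G(F)$-orbit meeting $X_L(F)$. By Proposition \ref{main prop}(1), it is positive everywhere.

The operators $A_g$ preserve positivity, so the Schur test gives $\|A_g\|^2\le\Xi_{\nu_c}(g)\Xi_{\nu_c}(g^{-1})$. Letting $c\to1/2$ proves the lemma for $K$-invariant functions. In general we argue as in \cite{CHH} and replace $\Phi_i$ by $\sup_{g\in K}|R(g)\Phi_i|$, whose norm is at most $\sqrt N\|\Phi_i\|$.
\end{proof}

\begin{prop}\label{leading}
For all $\Phi_i\in C_c^\infty(X)$,
$$\lim_aa^{\rho_Q-\rho_0}\pair{R(a)\Phi_1,\Phi_2}_X=\pair{\bar\CF\Phi_1,\CF\Phi_2}_{X_L}.$$
\end{prop}

\begin{proof}
The geometric components of $X^\lambda$ are $L$-orbits. On $X_L$ we have $d_y(\lambda)=\pair{\rho_Q-\rho_0,\lambda}$. By Lemma \ref{dynamics}, it is enough to show that $d_y(\lambda)$ is strictly larger on every other component. This is a geometric statement, so we work over $\BC$.

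For a cocharacter $\gamma$ of $T$, let $\gamma^+$ be its dominant conjugate. Then $\Xi_{\rho_0}(\gamma(t))\ll|t|^{\pair{\rho_0-\rho,\gamma^+}+\epsilon}$. So the two preceding lemmas give
\begin{equation}\label{ineq}
d_y(\gamma)\ge\pair{\rho-\rho_0,\gamma^+},\qquad y\in X^\gamma.
\end{equation}
By homogeneity this also holds for rational cocharacters.

Suppose that equality holds for $\gamma=\lambda$ on a component $C$. The group $B_L$ has finitely many orbits on $C$, because $B$ has finitely many on $CU$. Choose $z$ in the open $B_L$-orbit such that a maximal torus $T'$ of $B_{L,z}$ lies in $T$. This torus contains the image of $\lambda$. We have $\Fb_z=\Fb_{L,z}\oplus\Fu_z$ and
$$T_zX=\Fu/\Fu_z\ \oplus\ \Fb_L/\Fb_{L,z}\ \oplus\ \bar\Fu/\bar\Fu_z,$$
where the middle term is self-dual under $T'$.

Apply \eqref{ineq} at $z$ to $\lambda+\epsilon\gamma$, where $\gamma\in X_*(T')$ and $\epsilon>0$ is small. Comparing the coefficients of $\epsilon$ gives
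$$\pair{\det(\Fu/\Fu_z),\gamma}+\frac12\sum_{\alpha\in\Fb_L/\Fb_{L,z}}|\pair{\alpha,\gamma}|\ \ge\ \pair{\rho_Q-\rho_0,\gamma}+\frac12\sum_{\alpha\in\Fb_L}|\pair{\alpha,\gamma}|,$$
where the sums run over $T'$-weights. So the linear form $\det(\Fu/\Fu_z)-\rho_Q+\rho_0$ is non-negative on $X_*(T')$, and hence zero. The same inequality then shows that all weights of $\Fb_{L,z}$ vanish. By self-duality, $\rho_L$ vanishes on $T'$.

Altogether $\det\Fb_z=\det\Fu_z=\rho+\rho_0$ on $T'$, which means that $\rho_0\in\Ex(zB)$. By Proposition \ref{main prop}(3), $z\in Y^\lambda=X_L$. Hence $C=X_L$.
\end{proof}

\subsection{The Plancherel formula}
Let $\int J_\pi\,d\mu_X(\pi)$ be a Plancherel decomposition for $X$, with all $J_\pi\neq0$ (see \cite[\S6.1]{SV}). Let $\Phi_1,\Phi_2$ be $K$-finite. Applying Lemma \ref{bound} to their spectral projections gives, for almost all $\pi$,
\begin{equation}\label{dominated}
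|J_\pi(R(g)\Phi_1,\Phi_2)|\le N\,\Xi_{\rho_0}(g)\big(J_\pi(\Phi_1,\Phi_1)+J_\pi(\Phi_2,\Phi_2)\big).
\end{equation}
For fixed $l\in L$, the function $a^{\rho_Q-\rho_0}\Xi_{\rho_0}(la)$ stays bounded in the limit, by \eqref{Langlands}. So we may apply dominated convergence in the Plancherel integral.

Let $\nu$ be the dominant Langlands exponent of such a $\pi$. The matrix coefficients of $\pi$ are $O(\Xi_\nu)$. Langlands' lemma for $\pi$ along the ray of $\nu$, together with \eqref{dominated}, gives $(\nu,\nu)\le(\rho_0,\nu)$. If $\nu\ne\rho_0$, it follows that $(\nu,\rho_0)<(\rho_0,\rho_0)$. In that case $a^{\rho_Q-\rho_0}J_\pi(R(la)\Phi_1,\Phi_2)$ tends to zero.

The remaining representations are of the form $\pi_\sigma$. The Langlands classification identifies them with a Borel set $\mathcal T$ of tempered representations of $L$. Since $\pi_\sigma$ is Hermitian, we have $w_0\sigma\cong\sigma$. In particular $\omega_\sigma\circ\lambda$ is one of the finitely many characters of $F^\times$ of order at most two.

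The Weyl element $w_0$ and a suitable unitary isomorphism $w_0\sigma\cong\sigma$ give an isomorphism $\jmath:I_{\bar Q}(\sigma,\rho_0)\to I_Q(\sigma,-\rho_0)$. It preserves $L^2(K)$-norms, and $\pair{Mf,Mf'}=(f,\jmath Mf')$ is the inner product of $\pi_\sigma$. By \eqref{Langlands}, for $u,u'\in\pi_\sigma$,
$$\lim_a\omega_\sigma(a)^{-1}(la)^{\rho_Q-\rho_0}\pair{\pi_\sigma(la)u,u'}=\pair{\sigma(l)u(1),\jmath u'(1)}.$$
On a given $K$-type, the positive operator $\jmath M$ is bounded uniformly in $\sigma$, since tempered coefficients are uniformly dominated by the Harish-Chandra function. Hence $\|u(1)\|$ and $\|\jmath u(1)\|$ are at most $C\|u\|$, where $C$ depends only on the $K$-types of $u$.

We obtain maps $j_\sigma$ and $\bar j_\sigma$ from $K$-finite test functions to a multiple of $\sigma$. They are bounded by $CJ_{\pi_\sigma}(\Phi,\Phi)^{1/2}$, and
\begin{equation}\label{pointwise}
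\lim_a\omega_\sigma(a)^{-1}(la)^{\rho_Q-\rho_0}J_{\pi_\sigma}(R(la)\Phi_1,\Phi_2)=\pair{\sigma(l)\bar j_\sigma\Phi_1,j_\sigma\Phi_2}.
\end{equation}
As in Lemma \ref{unique}, the right side is not identically zero in $\Phi_1,\Phi_2$.

Now apply Proposition \ref{leading} to $R(l)\Phi_1$ and $\Phi_2$, letting $t$ tend to infinity in a square class $t_1F^{\times2}$. We get
$$\int J^L_\sigma(R(l)\bar\CF\Phi_1,\CF\Phi_2)\,d\mu(\sigma)=\int_{\mathcal T}\omega_\sigma(\lambda(t_1))\pair{\sigma(l)\bar j_\sigma\Phi_1,j_\sigma\Phi_2}\,d\mu_X(\pi_\sigma).$$
As functions of $l$, both sides are matrix coefficients of direct integrals of unitary representations of the type I group $L$. The central decomposition of such a coefficient is unique. So the two integrands define the same measure on the unitary dual of $L$.

Let the $\Phi_i$ run over a countable dense set, and recall that $\CF$ and $\bar\CF$ are surjective. We conclude that $\mu$ is equivalent to $\mu_X|_{\mathcal T}$. Varying $t_1$ shows that $\omega_\sigma\circ\lambda=1$ almost everywhere. By \eqref{pointwise}, the form $J_\sigma=\frac{d\mu_X}{d\mu}J_{\pi_\sigma}$ is then the lift of $J^L_\sigma$ for almost all $\sigma$. This proves Theorem \ref{local thm}. \qed

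\begin{rmk}\label{continuity}
Plancherel densities are defined almost everywhere, and in \eqref{SV} one fixes them by continuity. Lifting respects this. Let $\sigma_i\to\sigma$ in a family unitarily induced from discrete series. Suppose that $J_i^L\to J^L$, and that their positive semidefinite lifts $J_i$ converge to a form $J$ of type $\pi_\sigma$. Then $J$ is the lift of $J^L$.

Indeed, let $e$ be the idempotent of a finite set of $K$-types, and put $W_a=a^{\rho_Q-\rho_0}eR(a)e$. The limit \eqref{Langlands} is locally uniform in such a family, and $a^{-1}$ is $K$-conjugate to $a$. So the Hecke operators $W_a$ and $W_a^*$ converge on $eI_Q(\sigma_i,\rho_0)$ uniformly in $i$. On the unitary quotient, $\|W_a-W_{a'}\|^2$ is the spectral radius of $(W_a-W_{a'})^*(W_a-W_{a'})$, which is at most the spectral radius on the induced space. Hence the limit \eqref{lift} is uniform in $i$.
\end{rmk}

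\section{The proof of Proposition \ref{main prop}}

\subsection{The proof of (1)}
By the local structure theorem, the open $P(X)$-orbit is isomorphic over $k$ to $x_0T\times U(X)$. Its $\lambda$-fixed locus is $x_0T\times(U(X)\cap L)$. Since $\lambda$ is regular in $L(X)$, we have $L\cap L(X)=T$. So this fixed locus is $x_0B_L$. It is open in $X_L$ and has stabilizer $T\cap H$. Each $G(k_v)$-orbit in $X(k_v)$ is open, so it meets the open $P(X)$-orbit. Hence it meets $(x_0T)(k_v)\subset X_L(k_v)$.

As a representation of $T\cap H$, the self-dual space $T_{x_0}X$ is the sum of $\Fu(X)$ and a trivial representation. So $\Fu(X)\cong\bar\Fu(X)$ under $T\cap H$, compatibly with the grading by $\lambda$. In particular $\rho_{P(X)}$ and $\rho_L$ vanish on $T\cap H$.

The space $\Fu$ is the sum of the root spaces of $\Sigma_0^+$ and the $\lambda$-positive parts of $\Fu(X)$ and $\bar\Fu(X)$. Each of these two parts is isomorphic to $\Fu/\Fu\cap\Fh$. Therefore $2\rho_Q=2\rho_0+2\det(\Fu/\Fu\cap\Fh)$ on $T\cap H$. This proves (1).

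We record two consequences. The orbit $Z_0=x_0B\subset Y$ has stabilizer $(T\cap H)(U\cap H)$, so
\begin{equation}\label{Z0}
\Ex(Z_0)=\rho_0+\Fa_X^*.
\end{equation}
Next, let $B^\circ\subset P(X)$ be the Borel subgroup whose roots contain $\Sigma_0^+$, and write $B=w_\circ B^\circ w_\circ^{-1}$. The stabilizer of $x_0$ in $B^\circ$ has determinant character $2\rho_0$, and $\rho_{B^\circ}=\rho_0$ on $T\cap H$. So the open $B$-orbit $Z^\circ$ satisfies
\begin{equation}\label{open}
\Ex(Z^\circ)=w_\circ(\rho_0+\Fa_X^*).
\end{equation}

\subsection{Raising an orbit}
We now work over $\bar k$. Let $Z=zB$ be a non-open orbit. Its closure is not $G$-stable. So there is a simple root $\alpha$ such that $Z$ is not open in $ZP_\alpha$, where $P_\alpha$ is the corresponding minimal parabolic subgroup. Let $Z_1$ be the open $B$-orbit in $ZP_\alpha$. We may assume that $Z_1=zs_\alpha B$.

Let $\Gamma$ be the identity component of the stabilizer of $z$ in $P_\alpha$. It lies in $B$, and its orbit through $s_\alpha B$ is open in $P_\alpha/B=\mathbb P^1$. Put $\Gamma_1=\Gamma\cap s_\alpha Bs_\alpha^{-1}$. The quotient of the Lie algebras of $\Gamma$ and $\Gamma_1$ is the tangent line at $s_\alpha B$, which has weight $\alpha$. Since $s_\alpha\rho=\rho-\alpha$, the definition of $\Ex$ gives
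$$s_\alpha\Ex(Z)\subset\Ex(Z_1).$$
There are two cases.

\emph{Case T: the image of $\Gamma$ in $\PGL_2$ is a torus.} This covers the types T and N of \cite{K2}. The rank of $\Gamma_1$ is one less than that of $\Gamma$, and $\alpha$ vanishes on the identity component of $\Gamma_1$. So $\Ex(Z_1)$ is stable under translation by $\BR\alpha$, and hence under $s_\alpha$. We get $\Ex(Z)\subset\Ex(Z_1)$, with codimension one.

\emph{Case U: the image of $\Gamma$ contains a nontrivial unipotent subgroup.} Then $ZP_\alpha=Z\cup Z_1$, and $\Gamma_1$ contains a maximal torus of $\Gamma$. So $\Ex(Z)=s_\alpha\Ex(Z_1)$.

\begin{lem}\label{affine}
In Case U, the coroot $\alpha^\vee$ is not constant on $\Ex(Z_1)$.
\end{lem}

\begin{proof}
Otherwise $\alpha^\vee$ is constant on $\Ex(Z)$, so it takes values in the image of $B_z$ in $T$. After moving $z$ in $Z$, we may assume that $\alpha^\vee$ fixes $z$. Let $\mathfrak n_j$ be the $j$-eigenspace of $\alpha^\vee$ in the nilradical of the Lie algebra of $P_\alpha$. Since we are in Case U, the algebra $\Fb_z$ contains an element of $e_\alpha+\mathfrak n_2$, where $e_\alpha$ is a root vector.

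By the representation theory of $\mathfrak{sl}_2$, we have $[e_\alpha,\mathfrak n_0]=\mathfrak n_2$. So the orbit of $e_\alpha$ under $\exp\mathfrak n_0$ is open in $e_\alpha+\mathfrak n_2$. It is also closed, being the orbit of a unipotent group. Hence some point of $Z$ is fixed by $\alpha^\vee$ and by the root group of $\alpha$. As $X$ is affine, this point is fixed by the whole $\SL_2$ of $\alpha$. Then $ZP_\alpha=Z$, a contradiction.
\end{proof}

\subsection{The proof of (2) and (3)}
Knop \cite{K2} defined an action of $W$ on the set of $B$-orbits. We use two of its properties. The orbit $s_\alpha\cdot Z'$ always lies in $Z'P_\alpha$, and $s_\alpha$ exchanges $Z$ and $Z_1$ in Case U.

Put $Z_*=w_\circ^{-1}\cdot Z^\circ$. We show by induction on the codimension that for each orbit $Z$ there is $w\in W$ such that
\begin{itemize}
\item[(a)] $w\Sigma_0^+$ is positive and $\Ex(Z)\subset w(\rho_0+\Fa_X^*)$;
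\item[(b)] $Z$ lies in the closure of $w\cdot Z_*$, and $Z=w\cdot Z_*$ if $\dim\Ex(Z)=\dim\Fa_X^*$.
\end{itemize}
For the open orbit we take $w=w_\circ$, by \eqref{open}. Otherwise let $Z_1$ be as above, and let $w_1$ be its Weyl element. In Case T, the element $w=w_1$ satisfies (a) and (b).

In Case U, take $w=s_\alpha w_1$. If $\alpha$ belonged to $w_1\Sigma_0^+$, then $\alpha^\vee$ would be orthogonal to $w_1\Fa_X^*$, contradicting Lemma \ref{affine}. This gives (a). For (b), let $V$ be the closure of $w\cdot Z_*$. The set $VP_\alpha$ is closed and contains $w_1\cdot Z_*$, so it contains $Z_1$. Thus the closed $B$-stable set $V$ meets $Z\cup Z_1$, and therefore contains $Z$. If $Z_1=w_1\cdot Z_*$, then $Z=s_\alpha\cdot Z_1=w\cdot Z_*$. This completes the induction and proves (2).

Now suppose that $\rho_0\in\Ex(Z)$. Then $\rho_0=w(\rho_0+\nu)$ with $\nu$ orthogonal to $\rho_0$. Comparing lengths gives $\nu=0$, so $w\in W_L$. By \eqref{Z0}, this applies in particular to $Z_0$, and (b) gives $Z_0=w'\cdot Z_*$ with $w'\in W_L$. Hence $w\cdot Z_*=ww'^{-1}\cdot Z_0$ lies in $Z_0Q=Y$. Since $Y$ is closed, (b) shows that $Z\subset Y$. This proves (3). \qed

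\section{The proof of Theorem \ref{explicit}}

In each model we will see that $A_L$ is the connected center of $H_L$. So \eqref{char} follows from Proposition \ref{main prop}(1). The forms $J_v^L$ below are the Plancherel densities of $X_L(k_v)$. By Theorem \ref{local thm}, their lifts $J_v$ are the Plancherel densities of $X(k_v)$ for the same measure. We omit the superscript $S$ from $L$-functions.

\subsection{Model 2}
Here $L(X)^{\rm der}$ is the subgroup of type $D_4$ in $F_4$. The weighted Dynkin diagram of $2\rho_0$ in $E_6$ has the label $2$ at $\alpha_2$ and $\alpha_4$, and $0$ elsewhere. So $L/A_L=\PGL_3^2$ and $\hat\Fg_1=0$.

In the usual coordinates for $F_4$, the roots orthogonal to $\rho_0=(3,2,1,0)$ form a system of type $A_2$. Since $X_L$ is tempered, $H_L^{\rm der}$ projects nontrivially to both factors of $L/A_L$. So the two-dimensional connected center of $H_L$ is $A_L$, and $X_L$ is the group $\PGL_3$. The torus $A_L$ lies in a maximal torus of $L(X)^{\rm der}$, so $X$ is elliptic.

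The set $D$ consists of the projections of $\alpha_2^\vee$ and $\alpha_4^\vee$. In this basis the fundamental coweights $\varpi_2^\vee$ and $\varpi_4^\vee$, which span $X_*(A_L)$, have coordinates $(2,3)$ and $(3,6)$. Thus $\kappa=1/3$.

In the group case, $\Theta_\Psi$ is the automorphic kernel of $\Psi$, and $J_v^L(\Psi,\Psi)$ is the squared Hilbert--Schmidt norm of $\tau_v(\Psi)$. Multiplicity one for $\PGL_3$ gives, with our measures,
$$J^\aut_{X_L}=\zeta^*(1)^2\prod_{v\in S}J_v^L.$$
The spaces $\hat\Fg_2,\hat\Fg_4,\hat\Fg_6,\hat\Fg_8,\hat\Fg_{10}$ have irreducible constituents of dimensions $1+9$, $9$, $9$, $1$, $1$. The nine-dimensional ones give $L(s,\tau\times\tilde\tau)$. Hence
$$m^S(\sigma)=\frac{\zeta^*(1)^2L(1,\tau,\Ad)}{\zeta(2)\zeta(6)L(4,\tau,\Ad)},$$
and Corollary \ref{main cor} gives the second row of the table.

\subsection{Model 3}
Here $L(X)^{\rm der}$ has type $A_1$, so $2\rho_0$ is the highest root for $B$, and $Q$ is the Heisenberg parabolic subgroup. The highest coroot generates $X_*(A_L)$ and is the only element of $D$. So $X$ is elliptic, $\kappa=1$, and (H) is empty. We have $L/A_L=\PGL_2^3$. The subgroup $H_L/A_L$ is three-dimensional and spherical, so it is the diagonal.

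Let $J_v^L$ be the forms obtained by integrating matrix coefficients over the diagonal. These integrals converge absolutely, and they give the Plancherel densities of $X_L$ \cite[\S6.2]{SV}. With our measures, Ichino's formula \cite[Theorem 1.1]{I2} reads
$$J^\aut_{X_L}=\frac18\cdot\frac{\zeta^*(1)L(\frac12,\tau_1\times\tau_2\times\tau_3)}{L(1,\sigma,\Ad)}\prod_{v\in S}J^L_v.$$
On the other hand,
$$m^S(\sigma)=\frac{\zeta^*(1)L(\frac12,\tau_1\times\tau_2\times\tau_3)}{\zeta(2)L(\frac32,\tau_1\times\tau_2\times\tau_3)}.$$
Corollary \ref{main cor} gives the third row.

\subsection{Model 1}
Here $L(X)^{\rm der}$ has type $A_1^n$, and $Q$ is the Siegel parabolic subgroup. We have $L=\mathrm{Res}_{E/k}\GL_n$, $H_L=\GL_n$, and $l^{\rho_0}=|\det l|_E^{1/2}$. Since $\sigma$ need not be cuspidal, we go through the steps of Section 2 again.

Let $L'=\prod_i\mathrm{Res}_{E/k}\GL_{n_i}$ and $\tau=\otimes_i\tau_i$, and let $\chi$ be the cuspidal datum of $(L',\tau)$. Let $P\subset Q$ be the standard parabolic subgroup with Levi factor $L'$, and put $P'=(P\cap L)\bar U$. Then $I_P(\tau,\rho_0)=I_Q(\sigma,\rho_0)$ and $I_{P'}(\tau,\rho_0)=I_{\bar Q}(\sigma,\rho_0)$. The terms $\varphi_Q$ and $\varphi_{\bar Q}$ are now defined by the $\tau$-components along $P$ and $P'$. We use the coordinates $\prod_i|\det|_E^{s_i}$ on $\Fa_{L'}^*$, and the Lebesgue measure in the dual coordinates on $\Fa_{L'}$, as in \cite{BPCZ}.

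\emph{The tempered formula.} We use the following results of \cite[\S1.3, \S6, \S8]{BPCZ}, written for our measures. Let $P_n$ be the mirabolic subgroup of $\GL_n$, and $N_n$ the maximal unipotent subgroup. The $\GL_n$-period of a Schwartz function on $L(k)\back L(\BA)$ with cuspidal datum $(L',\tau)$ equals
$$2^{-d}L^*(1,\sigma,\As)\,\beta_S(\mathcal W),\qquad \beta_S(\mathcal W)=\int_{N_n(k_S)\back P_n(k_S)}\mathcal W,$$
where $\mathcal W$ is the Whittaker function of its spectral component at $\sigma$. The squared Petersson norm on $\sigma$ is $L^*(1,\sigma\times\tilde\sigma)\int_{N_n(E_S)\back P_n(E_S)}|\mathcal W|^2$.

Consequently, the $(L',\tau)$-component of $\Theta_\Psi$ is the unitary Eisenstein series of a single vector $e_\Psi\in\sigma$, and
\begin{equation}\label{FR}
\pair{e_{\Psi_1},e_{\Psi_2}}=4^{-d}\,\frac{L^*(1,\sigma,\As)}{L(1,\sigma,\As\otimes\eta)}\prod_{v\in S}J_v^L(\Psi_{1,v},\Psi_{2,v}).
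\end{equation}
Here $J_v^L(\Psi,\Psi)=\sum_{\mathcal W}\big|\int_{X_L}\overline{\Psi(x)}\beta_v(R(x)\mathcal W)dx\big|^2$, with $\mathcal W$ running over an orthonormal basis. By the main theorem of \cite{BP}, these forms are the Plancherel densities of $\GL_n(k_v)\back\GL_n(E_v)$ for the Plancherel measure on the tempered parameters of $U_n$. At split places this is the group case. The normalizing constants in \cite{BP} have product one over all places.

\emph{The residue.} The rank one factors attached to $U$ involve $L(2s_i,\tau_i,\As)$ and $L(s_i+s_j,\tau_i\times\tilde\tau_j)$ with $i<j$. Since the $\tau_i$ are distinct, only the former have poles at $\rho_0=(\frac12,\dots,\frac12)$. The factors attached to $L$ are holomorphic on their imaginary axes.

So the proof of Proposition \ref{norm} applies to $(P,\tau)$, with $D$ the set of linear forms $2s_i$ and with $\kappa=2^d$. The contour in \eqref{heat} now lies on a wall of the chamber. This is harmless, because we only used that $b$ is bounded on the contour and holomorphic near $0$. No nontrivial Weyl element of $(L,L')$ fixes $\tau$, so \eqref{GK} also holds, with
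$$m^S(\sigma)=\frac{L^*(1,\sigma,\As)}{L(2,\sigma,\As)}\neq0.$$
An intertwining operator contributes to $\CE f$ only if it changes the sign of every $s_i$. So $-\rho_0$ is the only cuspidal exponent of $\CR$ along standard parabolic subgroups. By the functional equations, $\CR$ does not depend on the order of the $\tau_i$.

\emph{The theta series.} The $Q(k)$-orbits on $X(k)$ correspond to the $\Sp_{2n}(k)$-orbits of maximal isotropic subspaces $V\subset E^{2n}$. These are classified by $j=\dim(V\cap\bar V)$, where $n-j$ is even \cite{DP}. The stabilizer projects onto the subgroup
$$\begin{pmatrix}\GL_j(k)&*\\0&\Sp_{n-j}(E)\end{pmatrix}$$
of $L(k)$, and $Y$ is the orbit with $j=n$.

Pair the contribution of an orbit with $j<n$ to the constant term along $Q$ with a pseudo-Eisenstein series on $L$ of datum $(L',\tau)$. After unfolding, the inner integral is the $\Sp_{n-j}$-period of a constant term. The cuspidal data of this constant term on $\GL_{n-j}$ consist of distinct $\tau_i$. A cuspidal datum can support a symplectic period only if its members occur in pairs \cite{JR,LO1}. So this contribution is zero.

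Each $\tau_i$ is conjugate self-dual, so the standard representatives of $\chi$ are just the permutations of $(L',\tau)$. Hence all cuspidal components of $\Theta_{\Phi,\chi}$ come from $Y$. They are the cuspidal components of the Eisenstein series of $e_{\CF\Phi}$, twisted by $-\rho_0$. Thus $\Theta_{\Phi,\chi}$ is a square integrable automorphic form whose only cuspidal exponent is $-\rho_0$.

Apply \eqref{adjunction} for every order of the $\tau_i$. It shows that $\Theta_{\Phi,\chi}$ has the same cuspidal components as its projection to $\CR$. So $\Theta_{\Phi,\chi}=\Theta^\pi_\Phi$ lies in $\CR$, and no operator $\sz$ is needed. The same unfolding applies to $\bar Q$, and we obtain
$$(\Theta^\pi_\Phi)_Q(1)=e_{\CF\Phi},\qquad(\Theta_\Phi^\pi)_{\bar Q}(1)=e_{\bar\CF\Phi}.$$

The computation in \S2.3 now shows that $J_X^\aut$ is the lift of $2^d\,m^S(\sigma)^{-1}$ times the form \eqref{FR}. Therefore
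$$J_X^\aut=2^{-d}\,\frac{L(2,\sigma,\As)}{L(1,\sigma,\As\otimes\eta)}\prod_{v\in S}J_v.$$
This completes the proof of Theorem \ref{explicit}. \qed

\begin{rmk}
Here is one more family covered by Corollary \ref{main cor}. Let $G=\Sp_{4n+2j}$ and $H=\Sp_{2n}\times\Sp_{2n+2j}$. Then $L=\GL_{2n}\times\GL_1^j$ and $H_L=\GL_n^2\times\GL_1^j$. Both sides of \eqref{char} equal $\det^n\cdot\prod_it_i^{2n}$, where the $t_i$ are the coordinates of $\GL_1^j$. The variety is elliptic, and $\kappa=1/n$. Hypothesis {\rm(H)} concerns only the standard $L$-function of $\GL_{2n}$, which is entire. So the period formula for the residual representations constructed in \cite{GRS,FGO} is equivalent, for tempered $\sigma$, to the formula for the linear period.
\end{rmk}

\end{document}
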